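\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{setup}{Setup}

\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}

\DeclareMathOperator{\CI}{\textnormal{CI-dim}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cod}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\cc}{C}

\begin{document}

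\title[Tensor products and rigidity of complexes]{Maximal Cohen-Macaulay tensor products\\ via rigidity of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Celikbas and Sadeghi found a criterion for the vanishing of Tor over a local complete intersection in terms of the depth of a tensor product. For an isolated singularity whose dimension exceeds its codimension, it shows that if one factor of a maximal Cohen-Macaulay tensor product is maximal Cohen-Macaulay, then so is the other. We give a short proof of the criterion in its full generality. The proof rests on one observation: Murthy's rigidity theorem holds for any complex that is exact above the interval on which Tor vanishes. It needs neither Tate cohomology nor rigidity of Ext, and it treats all values of the depth at once.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative, Noetherian and local. We write $\fm$ for the maximal ideal of $R$, $\md R$ for the category of finitely generated $R$-modules, and $(-)^*$ for $\Hom_R(-,R)$. The zero module has infinite depth, and maximal Cohen-Macaulay modules are nonzero. Our reference for basic facts is \cite{BH}.

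A tensor product rarely has large depth, and when it does, one hopes to explain this by the vanishing of Tor. Auslander \cite{Au} and Lichtenbaum \cite{Li} did so over regular rings, and Huneke and Wiegand \cite{HW} over hypersurface domains. In higher codimension the known results put further conditions on the factors; see, for example, \cite{ACS, CST, Da, HJW}. The following theorem of Celikbas and Sadeghi stands out because, in each of its two implications, nothing is assumed about one of the factors.

\begin{thm}[{\cite[1.4]{CS}}]\label{thmintro}
Suppose that $R$ is a complete intersection with an isolated singularity and that $\dim(R)>\cod(R)$. Let $M,N\in\md R$ be such that $M\otimes_RN$ is maximal Cohen-Macaulay. If one of $M$ and $N$ is maximal Cohen-Macaulay, then so is the other.
\end{thm}

Theorem \ref{thmintro} is deduced from the main result of \cite{CS}, a vanishing criterion for Tor which we recall as Theorem \ref{main}. The proof in \cite{CS} uses Tate (co)homology to translate the problem into one about $\Ext_R^i(\Tr M,N)$, where $\Tr M$ is the Auslander transpose. It then establishes a rigidity theorem for Ext by a double induction, building on \cite{Sa, ZCGS}. That theorem requires an upper bound on $\depth_R(N)$, and the argument divides into three cases, according as $\depth_R(N)$ is greater than, equal to, or less than $\cod(R)$. These are handled by reduction modulo a regular sequence, by an auxiliary extension of $M$, and by a further induction, respectively. We know of no other proof in the literature. The related results \cite[3.1]{CST} and \cite[3.1]{ACS} need a lower bound on $\depth_R(M)+\depth_R(N)$, which is not among the hypotheses here.

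Our aim is to give a direct proof. Splice a free resolution of $M$ with the dual of a free resolution of $M^*$, and call the resulting complex $T$. Counting depths shows that $T\otimes_RN$ is exact in $\cod(R)+1$ consecutive degrees. If $T$ were known to be exact, Murthy's rigidity theorem \cite[1.6]{Mu} would now finish the proof; this is the familiar method of pushforwards, see \cite{Da, HJW}. But exactness of $T$ means that $M$ is maximal Cohen-Macaulay, which is what one is trying to prove. The new point, recorded in \ref{rigid}, is that Murthy's theorem needs $T$ to be exact only \emph{above} those consecutive degrees, and there it is exact by construction.

Section 2 contains the statement of the main result and the deduction of Theorem \ref{thmintro}. In Section 3 we prove the main result, together with its more general form \cite[3.7]{CS}.

\section{Statement of the main result and a corollary}

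Here is the criterion of Celikbas and Sadeghi. Its proof is given in Section 3.

\begin{thm}[{\cite[2.1]{CS}}]\label{main}
Let $R$ be a complete intersection of codimension $c$, let $M,N\in\md R$, and put $t=\depth_R(N)$. Suppose that:
\begin{enumerate}[\rm(i)]
\item $\depth_R(M\otimes_RN)\geq t$.
\item $\Tor_i^R(M,N)$ has finite length for $i\gg0$.
\item $M_\fp$ is maximal Cohen-Macaulay whenever $\fm\neq\fp\in\Supp_R(M\otimes_RN)$.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq c-t+1$ (an empty condition when $t>c$).
\end{enumerate}
Then $\Tor_i^R(M,N)=0$ for every $i\geq1$.
\end{thm}

Theorem \ref{thmintro} is contained in the next corollary: an isolated singularity satisfies (b), and (c) is empty when $\dim(R)>\cod(R)$.

\begin{cor}[{see \cite[2.2]{CS}}]\label{cor}
Let $R$ be a complete intersection of dimension $d$ and codimension $c$, and let $M,N\in\md R$ satisfy:
\begin{enumerate}[\rm(a)]
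\item $M\otimes_RN$ is maximal Cohen-Macaulay.
\item $\Tor_i^R(M,N)$ has finite length for $i\gg0$.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq c-d+1$.
\end{enumerate}
If one of $M$ and $N$ is maximal Cohen-Macaulay, then so is the other, and $\Tor_i^R(M,N)=0$ for every $i\geq1$.
\end{cor}

The deduction is that of \cite{CS}. It uses the depth formula, which plays no part in the proof of Theorem \ref{main}.

\begin{chunk}(\cite[2.5]{HW})\label{df}
Over a complete intersection $R$, nonzero modules $M,N\in\md R$ with $\Tor_i^R(M,N)=0$ for every $i\geq1$ satisfy
\[
\depth_R(M)+\depth_R(N)=\depth(R)+\depth_R(M\otimes_RN).
\]
\end{chunk}

\begin{proof}[Proof of Corollary \ref{cor}]
By symmetry we may suppose that $N$ is maximal Cohen-Macaulay. Let $\fm\neq\fp\in\Supp_R(M\otimes_RN)$. By \ref{local} below, with $M$ and $N$ interchanged, $\Tor_i^R(M,N)_\fp=0$ for every $i\geq1$. Since $N_\fp$ and $(M\otimes_RN)_\fp$ are maximal Cohen-Macaulay, \ref{df} over $R_\fp$ shows that $M_\fp$ is as well. So Theorem \ref{main} applies with $t=d$ and gives the vanishing of Tor. Now \ref{df} over $R$ gives $\depth_R(M)=d$.
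\end{proof}

\section{A short proof of the main result}

Complexes are indexed homologically. For a complex $X$ we put $\cc_j(X)=\coker(X_{j+1}\to X_j)$, and we write $X_{\geq j}$ for the complex $\cdots\to X_{j+1}\to X_j\to0$. We call $X$ bounded below if $X_i=0$ for $i\ll0$. In that case $\Tor_i^R(X,N)$ means $\hh_i(X\lotimes_RN)$; it equals $\hh_i(X\otimes_RN)$ when $X$ consists of flat modules.

A module $N\in\md R$ is \emph{Tor-rigid} if, for each $L\in\md R$, the vanishing of $\Tor_1^R(L,N)$ forces that of $\Tor_i^R(L,N)$ for every $i\geq1$. The condition $\CI_R(N)<\infty$ means that there are a flat local map $R\to R'$ and a presentation $R'=Q/(f_1,\ldots,f_r)$, with $f_1,\ldots,f_r$ a $Q$-regular sequence, such that $\pd_Q(N\otimes_RR')<\infty$; see \cite{AGP}. Over a complete intersection this always holds, with $R'=\widehat R$ and $Q$ regular.

Paragraphs \ref{les}--\ref{local} are standard, and we include their proofs for completeness. The first is the change of rings sequence.

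\begin{chunk}\label{les}
Let $R=Q/(x)$, where $x$ is a non-zerodivisor on $Q$. For any $R$-module $N$ and any bounded below complex $X$ of $R$-modules, there is a long exact sequence
\[
\cdots\to\Tor^R_{i-1}(X,N)\to\Tor^Q_i(X,N)\to\Tor^R_i(X,N)\to\Tor^R_{i-2}(X,N)\to\cdots.
\]
Indeed, $R\lotimes_QN$ has homology $N$ in degrees $0$ and $1$, and none elsewhere. So there is an exact triangle $\Sigma N\to R\lotimes_QN\to N\to\Sigma^2N$ over $R$, to which one applies $X\lotimes_R-$.
\end{chunk}

\begin{chunk}(The acyclicity lemma \cite[1.8]{PS})\label{acyc}
Let $L=(0\to L_t\to\cdots\to L_0\to0)$ be a complex in $\md R$. If $\depth_R(L_j)\geq j$ and $\hh_j(L)$ has finite length for $1\leq j\leq t$, then $\hh_j(L)=0$ for $1\leq j\leq t$.
\end{chunk}

\begin{proof}
Suppose $\depth_R\cc_j(L)\geq j\geq1$. Then the finite length submodule $\hh_j(L)$ of $\cc_j(L)$ is zero. Hence $0\to\cc_j(L)\to L_{j-1}\to\cc_{j-1}(L)\to0$ is exact, and $\depth_R\cc_{j-1}(L)\geq j-1$. Now descend from $j=t$.
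\end{proof}

\begin{chunk}(cf.\ \cite{AuBr})\label{T}
Given $M\in\md R$, choose resolutions $F\to M$ and $G\to M^*$ by finitely generated free modules. Splice $F$ and $G^*$ along $F_0\to M\to M^{**}\to G_0^*$ to obtain the complex
\[
T=(\cdots\to F_1\to F_0\to G_0^*\to G_1^*\to\cdots),\qquad T_0=F_0.
\]
For $i\geq1$ we have $\hh_i(T)=0$ and $\hh_i(T\otimes_RN)=\Tor_i^R(M,N)$. If $R$ is Gorenstein and $M_\fp$ is zero or maximal Cohen-Macaulay, then $T_\fp$ is exact, because $M_\fp$ is reflexive and $\Ext^i_R(M^*,R)_\fp=0$ for $i\geq1$; see \cite[3.3.10]{BH}.
\end{chunk}

\begin{chunk}(cf.\ \cite[4.9]{AvBu})\label{local}
Let $R$ be Gorenstein, let $M,N\in\md R$ with $\CI_R(N)<\infty$, and let $T$ be as in \ref{T}. If $M_\fp$ is zero or maximal Cohen-Macaulay, and $\Tor_i^R(M,N)_\fp=0$ for $i\gg0$, then $(T\otimes_RN)_\fp$ is exact.
\end{chunk}

\begin{proof}
Otherwise there is a largest integer $m$ with $\hh_m(T_\fp\otimes_RN)\neq0$. Take $R'=Q/(f_1,\ldots,f_r)$ as in the definition above, and put $N'=N\otimes_RR'$ and $b=\pd_Q(N')$. The complex $U=T_\fp\otimes_RR'$ is exact and consists of flat $R'$-modules, so $U_{\geq m-b-1}$ is, up to a shift, a flat resolution of $L=\cc_{m-b-1}(U)$. By faithful flatness, the last nonzero $\Tor_i^{R'}(L,N')$ lies in degree $b+1$. By \ref{les}, this degree goes up by one each time one of the $f_j$ is removed. Thus $\Tor^Q_{b+1+r}(L,N')\neq0$, contradicting $b=\pd_Q(N')$.
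\end{proof}

We come to the key step. The case $c=0$ adapts Auslander's argument on torsion submodules \cite[3.1]{Au}, which Jothilingam \cite{Jo} used in a similar way for Ext. The induction on $c$ is Murthy's \cite[1.6]{Mu}. Note that $X$ is not assumed to be exact in any of the degrees that occur in (ii).

\begin{chunk}\label{rigid}
Let $R=S/(x_1,\ldots,x_c)$, where $x_1,\ldots,x_c$ is a regular sequence in a local ring $S$, and let $0\neq N\in\md R$ be Tor-rigid over $S$. Let $X$ be a bounded below complex in $\md R$, and let $n\in\ZZ$. Suppose that:
\begin{enumerate}[\rm(i)]
\item $\hh_i(X)=0$ for $i>n$.
\item $\Tor_i^R(X,N)=0$ for $n-c\leq i\leq n$.
\end{enumerate}
Then $\Tor_i^R(X,N)=0$ for every $i\geq n$.
\end{chunk}

\begin{proof}
First let $c=0$. Replacing $X$ by a resolution, we may suppose that it consists of finitely generated free modules. With $B$ the image of $X_n\to X_{n-1}$, there are exact sequences
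\[
0\to\hh_n(X)\to\cc_n(X)\xrightarrow{\ \alpha\ }B\to0,
\qquad
0\to B\xrightarrow{\ \beta\ }X_{n-1}\to\cc_{n-1}(X)\to0.
\]
The kernel of $\beta\alpha\otimes N$ is $\hh_n(X\otimes_RN)=0$. As $\alpha\otimes N$ is surjective, both $\alpha\otimes N$ and $\beta\otimes N$ are injective. The second sequence therefore gives $\Tor_1^R(\cc_{n-1}(X),N)=0$ and, by rigidity, $\Tor_i^R(B,N)=0$ for every $i\geq1$. The first sequence now gives $\hh_n(X)\otimes_RN=0$. So $\hh_n(X)=0$ by Nakayama's lemma, and $\cc_n(X)\cong B$. By (i), $X_{\geq n}$ is then a shifted free resolution of $B$, whence $\Tor^R_{n+i}(X,N)\cong\Tor^R_i(B,N)=0$ for every $i\geq1$.

Now let $c\geq1$ and put $Q=S/(x_1,\ldots,x_{c-1})$. From (ii) and \ref{les} we get $\Tor_i^Q(X,N)=0$ for $n-c+1\leq i\leq n$. By induction on $c$, the same holds for every $i\geq n$. Hence, by \ref{les} again, $\Tor_i^R(X,N)$ embeds in $\Tor_{i-2}^R(X,N)$ for every $i\geq n$. Since $\Tor^R_{n-1}(X,N)=0=\Tor^R_n(X,N)$, we are done.
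\end{proof}

We prove the theorem in the general setting of \cite[Section 3]{CS}.

\begin{setup}
Let $S$ be a Gorenstein local ring, let $x_1,\ldots,x_c$ be an $S$-regular sequence with $c\geq0$, and put $R=S/(x_1,\ldots,x_c)$. Let $M,N\in\md R$, where $N$ is nonzero, Tor-rigid over $S$, and satisfies $\CI_S(N)<\infty$.
\end{setup}

In this setup $R$ is Gorenstein. Moreover $\CI_R(N)<\infty$: if $S\to S'$ and $Q$ exhibit the finiteness of $\CI_S(N)$, take $R'=S'/(x_1,\ldots,x_c)S'$ and the same $Q$. The case $t=\depth_R(N)$ of the next theorem is \cite[3.7]{CS}.

\begin{thm}\label{general}
In the setup above, let $t\geq0$ be an integer, and suppose that:
\begin{enumerate}[\rm(i)]
\item $\depth_R(M\otimes_RN)\geq t$ and $\depth_R(N)\geq t-1$.
\item $\Tor_i^R(M,N)$ has finite length for $i\gg0$.
\item $M_\fp$ is maximal Cohen-Macaulay whenever $\fm\neq\fp\in\Supp_R(M\otimes_RN)$.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq c-t+1$.
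\end{enumerate}
Then $\Tor_i^R(M,N)=0$ for every $i\geq1$.
\end{thm}

\begin{proof}
Let $T$ be the complex of \ref{T}. If $\fp\neq\fm$ and $N_\fp\neq0$, then $M_\fp$ is zero or maximal Cohen-Macaulay by (iii), so $(T\otimes_RN)_\fp$ is exact by (ii) and \ref{local}. Thus every $\hh_i(T\otimes_RN)$ has finite length. Since $\cc_0(T\otimes_RN)=M\otimes_RN$, condition (i) lets us apply \ref{acyc} to
\[
0\to M\otimes_RN\to T_{-1}\otimes_RN\to\cdots\to T_{-t}\otimes_RN\to0.
\]
This yields $\hh_i(T\otimes_RN)=0$ for $1-t\leq i\leq0$. Put $n=\max\{0,c-t+1\}$. Together with (iv), we have
\[
\Tor_i^R(T_{\geq-t},N)=\hh_i(T\otimes_RN)=0\qquad\text{for }1-t\leq i\leq n.
\]
Now $1-t\leq n-c$, and $T_{\geq-t}$ is exact in positive degrees, hence in degrees greater than $n$. By \ref{rigid}, the displayed vanishing extends to every $i\geq n$. In particular $\Tor_i^R(M,N)=\hh_i(T\otimes_RN)=0$ for every $i\geq1$.
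\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may suppose $N\neq0$. As $R$ is Gorenstein, (iii) says exactly that $\Ext_R^i(M,R)\otimes_RN$ has finite length for every $i\geq1$; see \cite[3.5.11]{BH}. So the hypotheses and the conclusion are unaffected by completion, and we may write $R=S/(x_1,\ldots,x_c)$ with $S$ regular and $x_1,\ldots,x_c$ an $S$-regular sequence. Over a regular local ring, every finitely generated module has finite projective dimension and is Tor-rigid, the latter by the theorem of Auslander \cite[2.2]{Au} and Lichtenbaum \cite[Corollary 1]{Li}. Hence Theorem \ref{general} applies.
\end{proof}

We close by indicating what the two proofs have in common.

\begin{chunk}
One has $\hh_{-i}(T\otimes_RN)\cong\Ext_R^{i+1}(\Tr M,N)$ for $i\geq0$. So the depth count in the proof of Theorem \ref{general} is, in other notation, the opening step of the proof of \cite[3.7]{CS}; see also \cite[3.5]{ACS}. Everything that follows that step in \cite{CS} is replaced by the single application of \ref{rigid}. This includes the rigidity theorems for Ext \cite[3.5, 3.6]{CS}, the three cases, and the return from Ext to Tor.
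\end{chunk}

\end{document}
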